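\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\bv}{\mathbf v}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title[Unprepared wave packets in honeycomb media]{Dirac dynamics of unprepared wave packets in the fractional nonlinear Schr\"odinger equation with a honeycomb potential}
\author{Claude}
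\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q41, 35Q55, 35C20, 35R11, 35P05}
\keywords{Fractional Schr\"odinger equation, honeycomb potential, nonlinear Dirac equation, dispersive estimate}

\begin{abstract}
We study the cubic fractional Schr\"odinger equation in the plane with a modulated honeycomb potential of period $\e$. For orders $1<\sigma\le2$, Xie and Zhu showed that data within $O(\e)$ of a Dirac wave packet with a Schwartz envelope follow a nonlinear Dirac equation for a short time. We justify the approximation on every compact subinterval of the lifespan of the Dirac solution, for every $\sigma>0$ and for envelopes in $H^r$, $r>1$. The error is $O(\e^{\min(1,r/2)})$, and this rate is optimal. Moreover, the flow is uniformly Lipschitz on $O(\e)$-neighborhoods of the packet. The main tool is a time-averaged dispersive estimate valid for every smooth periodic potential. We also construct honeycomb potentials with a Bloch band that is flat to any prescribed order at a point. They show that the Lipschitz stability does not extend to neighborhoods of size $\e^a$ for any $a<1$.
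\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the fractional nonlinear Schr\"odinger equation
\begin{equation}\label{fnls}
i\e\partial_t\psi=(-\e^2\Delta)^{\sigma/2}\psi+V(\tfrac x\e)\psi+\e\kappa(x)W(\tfrac x\e)\psi+\e\mu|\psi|^2\psi,\qquad x\in\R^2 ,
\end{equation}
where $\sigma>0$, $\mu=\pm1$ and $0<\e\ll1$. The potential $V$ has honeycomb symmetry, $W$ is real, smooth, periodic and odd, and the real modulation $\kappa$ is bounded together with all its derivatives. Suppose that $\cH=(-\Delta)^{\sigma/2}+V$ has a Dirac point $(K,E_D)$ with Bloch modes $\Phi_1,\Phi_2$. A wave packet built on these modes is expected to stay close to
\begin{equation}\label{packet}
\psi_D(t,x)=e^{-iE_Dt/\e}\big(\alpha_1(t,x)\Phi_1(\tfrac x\e)+\alpha_2(t,x)\Phi_2(\tfrac x\e)\big),
\end{equation}
where the envelope $\alpha=(\alpha_1,\alpha_2)$ solves the nonlinear Dirac system
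\begin{equation}\label{dirac}
\left\{\begin{aligned}
\partial_t\alpha_1+v_F(\partial_1+i\partial_2)\alpha_2+i\vartheta\kappa\alpha_1+i\mu(b_1|\alpha_1|^2+b_2|\alpha_2|^2)\alpha_1&=0,\\
\partial_t\alpha_2+v_F(\partial_1-i\partial_2)\alpha_1-i\vartheta\kappa\alpha_2+i\mu(b_2|\alpha_1|^2+b_1|\alpha_2|^2)\alpha_2&=0.
\end{aligned}\right.
\end{equation}
We write $T_*\in(0,\infty]$ for the lifespan of $\alpha$.

Xie and Zhu \cite{XZ} justified \eqref{packet} in the semiclassical Sobolev space $H^s_\e$, for $1<\sigma\le2$ and Schwartz envelopes. Their main theorem \cite[Theorem 4.3]{XZ} allows any initial error of size $O(\e)$, but covers only a short interval $[0,\tilde T]$. Their second theorem \cite[Theorem 4.7]{XZ} reaches every $T<T_*$, but needs data prepared up to $O(\e^2)$ with a specific corrector. The obstacle is that the embedding $H^s_\e(\R^2)\subset L^\infty$ has norm of order $1/\e$. An error of size $\e$ can therefore be as tall as the packet itself, and Gronwall's argument leads to a Riccati inequality.

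We remove this obstacle and determine how far the resulting statement can be pushed.
\begin{enumerate}
\item \emph{The whole lifespan.} Let $\sigma>0$, $1<s\le r$, $\alpha(0)\in H^r$ and $T<T_*$. For all data within $O(\e)$ of $\psi_D(0)$ in $H^s_\e$, the solution exists on $[0,T]$ and
\[
\sup_{0\le t\le T}\|\psi(t)-\psi_D(t)\|_{H^s_\e}\le C\e^{\min(1,r/2)} .
\]
The error also tends to zero in $L^2_tL^\infty_x$, and the flow on these data is Lipschitz uniformly in $\e$ (Theorem \ref{main}). Smooth envelopes admit expansions to every order (Corollary \ref{orders}).
\item \emph{The rate is optimal}, both for $r\ge2$ and for $1<r<2$ (Proposition \ref{rate}).
\item \emph{The radius is optimal as a power of $\e$.} For every $a<1$ there is a honeycomb potential for which the Lipschitz bound and the $L^2_tL^\infty_x$ convergence fail for data within $\e^a$ of the packet. For $a<1/2$ the $H^s_\e$ error estimate itself fails, whatever the potential (Theorem \ref{radius}).
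\end{enumerate}
We do not decide whether the $H^s_\e$ error estimate alone survives for $1/2\le a<1$.

The reason for (1) is that a tall error of size $\e$ must be narrow, and so disperses in a time that is short on the scale of the packet. No information on the curvature of the bands is available for a general $V$, but it is enough to know that no band is affine (Theorem \ref{decay}). For (3) we show that this dispersion can be arbitrarily slow (Theorem \ref{flat}).

For $\sigma=2$, Dirac points and linear wave packets were analyzed by Fefferman and Weinstein \cite{FW1,FW2}. They also derived the massless form of \eqref{dirac} formally \cite{FW3}, and Arbunich and Sparber \cite{AS} justified it for smooth, well-prepared data. Danesi \cite{Da} recently treated the one-dimensional problem, where the Sobolev loss is only $\e^{-1/2}$ and the obstacle above does not arise. Several of our tools are borrowed. The two-scale expansion is that of \cite{AS,XZ}. Convolution estimates in the Bloch variables are standard in the theory of envelope equations \cite{BSTU,DW}. Lemma \ref{thomas} adapts the argument of Thomas \cite{Th} to a symbol with branch points, and the instability in Section \ref{sec:sharp} uses the small-dispersion mechanism of Christ, Colliander and Tao \cite{CCT}. Dispersive rates for periodic potentials are known in one dimension \cite{Cu}. Bloch, Sagiv and Steinerberger \cite{BSS} produced a dispersion relation flat to order ten, by a different method, for a time-periodic Dirac equation on the line.

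Section \ref{sec:pre} collects the background, and Section \ref{sec:lin} contains the two linear theorems. The main theorem is stated and proved in Section \ref{sec:main}, apart from a residual estimate given in Section \ref{sec:res}. Section \ref{sec:sharp} treats sharpness. The appendix shows that Dirac points exist for every $\sigma>0$.

\section{Preliminaries}\label{sec:pre}

\subsection{Floquet--Bloch theory}
Let $\Lambda$ be the lattice generated by $v_{1,2}=(\sqrt3/2,\pm1/2)$. Its dual $\Lambda^*$ is generated by $k_1,k_2$, where $v_i\cdot k_j=2\pi\delta_{ij}$. The fundamental cells are $\Omega$ and $\Omega^*$. We write $L^2_k$ and $C^\infty_k$ for the spaces of functions with $f(y+v)=e^{ik\cdot v}f(y)$, $v\in\Lambda$, and we set $\la f,g\ra=\int_\Omega\bar fg$ and $D=-i\nabla$.

Let $V$ be real, smooth and $\Lambda$-periodic. On $L^2_k$ the operator $\cH=|D|^\sigma+V$ acts as a self-adjoint operator $\cH(k)$ with compact resolvent. Its matrix in the basis $e^{i(k+m)\cdot y}$ is
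\begin{equation}\label{matrix}
|k+m|^\sigma\delta_{mm'}+\hat V(m-m'),\qquad m,m'\in\Lambda^* .
\end{equation}
Its eigenvalues $E_1(k)\le E_2(k)\le\cdots$ tend to infinity uniformly in $k$. Choose orthonormal eigenfunctions $\Phi_b(\cdot;k)$ measurably in $k$. For a bounded Borel function $\chi$ that vanishes near $+\infty$, the operator $\chi(\cH)$ on $L^2(\R^2)$ has the kernel
\begin{equation}\label{kernel}
\frac1{|\Omega^*|}\sum_b\int_{\Omega^*}\chi(E_b(k))\Phi_b(y;k)\overline{\Phi_b(y';k)}\,dk .
\end{equation}
Multiplication by $V$ preserves every Sobolev space. Hence, with $c_V=1+\|V\|_\infty$, the operator $\cH+c_V$ is an isomorphism $H^{t+\sigma}\to H^t$ for every $t\ge0$. Induction and interpolation give
\begin{equation}\label{equiv}
\|f\|_{H^t}\approx\|(\cH+c_V)^{t/\sigma}f\|_{L^2},\qquad t\ge0 ,
\end{equation}
and the same holds on $L^2_k$, uniformly in $k$. Thus $e^{-i\tau\cH}$ is uniformly bounded on $H^t$, the Bloch modes are smooth, and the reduced resolvents of $\cH(k)$ preserve $C_k^\infty$.

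\subsection{Honeycomb potentials and Dirac points}
Let $R$ be the clockwise rotation by $2\pi/3$, and put $\mathcal Rf(y)=f(R^*y)$, $\omega=e^{2\pi i/3}$ and $K=(k_1-k_2)/3$. A \emph{honeycomb potential} is a real, smooth, even, $\Lambda$-periodic function with $\mathcal RV=V$. For such $V$ the operator $\mathcal R$ commutes with $\cH(K)$. Since $K\notin\Lambda^*$, the velocity operator $\bv=\sigma|D|^{\sigma-2}D$ preserves $C_K^\infty$ for every $\sigma>0$.

\begin{definition}
We call $(K,E_D)$ a \emph{Dirac point} if $E_D$ is an eigenvalue of $\cH(K)$ of multiplicity two, with orthonormal eigenfunctions $\Phi_1$ and $\Phi_2(y)=\overline{\Phi_1(-y)}$ such that $\mathcal R\Phi_1=\omega\Phi_1$ and $\la\Phi_1,\bv\Phi_2\ra\ne0$.
\end{definition}

These are the hypotheses of \cite[Theorem 3.1]{XZ}. Let $P$ be the orthogonal projection of $L^2_K$ onto the span of $\Phi_1,\Phi_2$. For functions of $(t,x,y)$, put
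\begin{equation}\label{F}
\begin{gathered}
G(U)=\kappa(x)W(y)U+\mu|U|^2U,\qquad U_0=\alpha_1(t,x)\Phi_1(y)+\alpha_2(t,x)\Phi_2(y),\\
F=-i\partial_tU_0+D_x\cdot\bv\, U_0+G(U_0).
\end{gathered}
\end{equation}
The following computation from \cite{FW1,AS,XZ} does not depend on $\sigma$.

\begin{lemma}\label{sym}
For a suitable phase of $\Phi_1$, the equation $PF=0$ is the system \eqref{dirac}, with $v_F>0$, $\vartheta=\la\Phi_1,W\Phi_1\ra$, $b_1=\int_\Omega|\Phi_1|^4$ and $b_2=2\int_\Omega|\Phi_1\Phi_2|^2$.
\end{lemma}

\begin{proof}
From $\mathcal R\bv=R^*\bv\mathcal R$ we get $R\la\Phi_j,\bv\Phi_l\ra=\omega^{l-j}\la\Phi_j,\bv\Phi_l\ra$. Hence $\la\Phi_j,\bv\Phi_j\ra=0$ and $\la\Phi_1,\bv\Phi_2\ra=v_F(1,i)$, and the phase can be chosen so that $v_F>0$. The substitution $y\to-y$ gives $\la\Phi_1,W\Phi_2\ra=0$ and $\la\Phi_2,W\Phi_2\ra=-\vartheta$. By rotation, $\int_\Omega\bar\Phi_i\bar\Phi_j\Phi_l\Phi_n=0$ unless $i+j=l+n$.
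\end{proof}

\section{Linear Spectrum---Dispersion and Flatness of the Bands}\label{sec:lin}

\subsection{Averaged dispersion}
No symmetry of $V$ is needed in this subsection.

\begin{theorem}\label{decay}
Let $\sigma>0$, $s>1$, and let $V$ be real, smooth and $\Lambda$-periodic. Then
\[
\nu(\ell):=\sup_{\|f\|_{H^s}\le1}\Big(\frac1\ell\int_0^\ell\|e^{-i\tau\cH}f\|_{L^\infty}^2\,d\tau\Big)^{1/2}\longrightarrow0\qquad\text{as }\ell\to\infty .
\]
\end{theorem}

\begin{lemma}\label{thomas}
On all but countably many lines $k^0+zv_1$, $z\in\R$, the eigenvalues of $\cH(k^0+zv_1)$ are given by real analytic functions $\lambda_j(z)$, $j\ge1$, none of which is affine.
\end{lemma}

\begin{proof}
Take a line that misses $\Lambda^*$, and choose $k^0$ on it with $k^0\cdot v_1=\pi$. For $m\in\Lambda^*$ let $p_m$ and $p_m'$ be the components of $k^0+m$ along $v_1$ and perpendicular to it. Then $p_m\in\pi+2\pi\Z$. The numbers $p'_m$ are nonzero and lie in a translate of $(2\pi/\sqrt3)\Z$, so $p_*=\inf|p_m'|>0$. The polynomials $q_m(z)=(z+p_m)^2+(p'_m)^2$ therefore have no zeros in the star-shaped domain
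\[
\mathcal D=\{|\operatorname{Re}z|<\pi\}\cup\{|\operatorname{Im}z|<p_*\}.
\]
Hence the diagonal entries $q_m(z)^{\sigma/2}$ in \eqref{matrix} extend holomorphically to $\mathcal D$. Their moduli are comparable to $\la m\ra^\sigma$, locally uniformly in $z$. We obtain a self-adjoint holomorphic family $A(z)$ of type (A) with compact resolvent. By \cite[Theorem VII.3.9]{Ka}, the eigenvalues of such a family are represented by analytic functions on the whole real axis.

Suppose that one of them is affine. It is bounded below by $-\|V\|_\infty$, so it equals a constant $E$. By the analytic Fredholm theorem, $A(z)-E$ is then not invertible for any $z\in\mathcal D$. But for $\lambda>0$ and all $m$,
\[
|q_m(i\lambda)|\ge|\operatorname{Im}q_m(i\lambda)|=2\lambda|p_m|\ge2\pi\lambda .
\]
So $A(i\lambda)-E$ is invertible once $(2\pi\lambda)^{\sigma/2}>\|V\|_\infty+|E|$, a contradiction.
\end{proof}

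\begin{proof}[Proof of Theorem \ref{decay}]
We first claim that, for every $b$ and every $g\in L^1(\Omega^*)$,
\begin{equation}\label{RL}
\sup_{x\in\R^2}\Big|\int_{\Omega^*}e^{-i\tau E_b(k)+ik\cdot x}g(k)\,dk\Big|\longrightarrow0\qquad\text{as }|\tau|\to\infty .
\end{equation}
By Fubini's theorem and dominated convergence, it suffices to prove this on each line of Lemma \ref{thomas} on which $g$ is integrable. Such a line splits into countably many measurable sets on each of which $E_b$ equals one $\lambda_j$. We may thus replace $E_b$ by $\lambda_j$. The zeros of $\lambda_j''$ are isolated, so by density in $L^1$ we may take $g$ to be the indicator of a compact interval on which $\lambda_j''\neq0$. Van der Corput's lemma now bounds the integral by $C|\tau|^{-1/2}$, uniformly in $x$. This proves \eqref{RL}.

Fix $E>0$, and let $\Pi=1_{(-\infty,E]}(\cH)$ and $h(\tau)=\|\Pi e^{-i\tau\cH}\|_{L^1\to L^\infty}$. By \eqref{kernel} and quasi-periodicity, the kernel of $\Pi e^{-i\tau\cH}$ is a finite sum of integrals as in \eqref{RL}, with $x\in\Lambda$ and
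\[
g(k)=|\Omega^*|^{-1}1_{\{E_b(k)\le E\}}\Phi_b(y;k)\overline{\Phi_b(y';k)},\qquad y,y'\in\overline\Omega .
\]
These modes are uniformly bounded in $C^1$ by \eqref{equiv}, so the amplitudes $g$ form a compact subset of $L^1$. Therefore $h$ is bounded and $h(\tau)\to0$ as $|\tau|\to\infty$. For $\phi\in L^2(0,\ell;L^1\cap L^2)$, Young's inequality gives
\[
\Big\|\int_0^\ell\Pi e^{i\tau\cH}\phi(\tau)\,d\tau\Big\|_{L^2}^2\le\iint h(\tau-\tau')\|\phi(\tau)\|_{L^1}\|\phi(\tau')\|_{L^1}\,d\tau\,d\tau'\le\|h\|_{L^1(-\ell,\ell)}\|\phi\|^2_{L^2L^1}.
\]
By duality, $\int_0^\ell\|\Pi e^{-i\tau\cH}f\|_{L^\infty}^2d\tau\le\|h\|_{L^1(-\ell,\ell)}\|f\|^2_{L^2}$, and $\|h\|_{L^1(-\ell,\ell)}=o(\ell)$. On the other hand, for $1<s'<s$, Sobolev embedding and \eqref{equiv} give
\[
\|(1-\Pi)e^{-i\tau\cH}f\|_{L^\infty}\le CE^{(s'-s)/\sigma}\|f\|_{H^s}.
\]
Let $\ell\to\infty$, and then $E\to\infty$.
\end{proof}

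\subsection{Arbitrarily flat bands}

\begin{theorem}\label{flat}
Let $\sigma>0$, $n\ge2$ and $k_0=k_1/3$. There is a honeycomb potential with a Dirac point for which $\cH(k_0)$ has a simple eigenvalue $E_0$ whose analytic branch satisfies
\[
E(k_0+p)=E_0+O(|p|^n).
\]
The potential can be taken to be an arbitrarily small trigonometric polynomial.
\end{theorem}

\begin{proof}
We perturb a highly degenerate eigenvalue of the free operator.

\emph{Step 1: lattice points on a circle.} Identify $\R^2$ with $\mathbb C$, so that $\Lambda^*=k_1\Z[\omega]$ and $k_0+\Lambda^*=\{k_1\zeta/3:\zeta\in\Z[\omega],\ \zeta\equiv1\bmod3\}$. Let $\Sigma$ be the set of points of $k_0+\Lambda^*$ on the circle of radius $\mathsf r=7^{N/2}|k_1|/3$. The number $\varpi=1+3\omega$ has $|\varpi|^2=7$, so $\Sigma$ contains $k_1\varpi^j\bar\varpi^{N-j}/3$ for $0\le j\le N$. The quotient $\varpi/\bar\varpi=-(8+3\omega)/7$ is not an algebraic integer, hence not a root of unity. Thus every open arc contains arbitrarily many of the directions $e_\xi=\xi/|\xi|$, $\xi\in\Sigma$, once $N$ is large.

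Let $u$ be one of the six units of $\Z[\omega]$, and suppose that $\xi-\xi'=u(\xi''-\xi''')\neq0$ with all four points in $\Sigma$. A circle has at most two chords with a given vector, so $(\xi,\xi')$ is $(u\xi'',u\xi''')$ or $(-u\xi''',-u\xi'')$. The units are distinct modulo $3$. Hence $u=\pm1$ and $\{\xi,\xi'\}=\{\xi'',\xi'''\}$. Moreover, no chord equals $uk_1$. Otherwise $|\zeta-3u|=|\zeta|$ for some $\zeta\equiv1\bmod 3$, so that $2\operatorname{Re}(\zeta\bar u)=3$, whereas $2\operatorname{Re}(\zeta\bar u)\equiv2\operatorname{Re}u\not\equiv0\bmod3$.

Let $B$ be any real symmetric matrix indexed by $\Sigma$, with zero diagonal. By the previous paragraph we can define $V_B$ consistently by
\[
\hat V_B(u(\xi-\xi'))=B_{\xi\xi'},\qquad\hat V_B(uk_1)=1\qquad(\xi\ne\xi'\text{ in }\Sigma,\ u\text{ a unit}),
\]
all other coefficients being zero. This is a honeycomb potential.

\emph{Step 2: reduction to a matrix.} Set $V=\eta V_B$, $E_0=\mathsf r^\sigma+\eta$ and $p=\eta z/(\sigma\mathsf r^{\sigma-1})$, with $|z|<1$. Index the matrix of $\cH(k_0+p)-E_0$ by $\xi\in k_0+\Lambda^*$. For small $\eta$, the block indexed by the complement of $\Sigma$ is invertible. The Schur complement on $\Sigma$, divided by $\eta$, is a real symmetric matrix $M(\eta,z,B)$. It extends analytically to $\eta=0$, with
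\[
M(0,z,B)=\operatorname{diag}(e_\xi\cdot z-1)+B .
\]

\emph{Step 3: the choice of $B$.} Take distinct points $\xi_0,\xi_j,\xi_j'\in\Sigma$, $1\le j\le I$, and numbers $0<|d_j|<1$ and $c_j>0$. Put
\[
B_{\xi_j\xi_j'}=1+d_j,\qquad B_{\xi_0\xi_j}=B_{\xi_0\xi_j'}=\sqrt{c_j/2},
\]
and let all entries not determined by these and by symmetry vanish. After the row and column of $\xi_0$ are deleted, $M(0,z,B)$ is block diagonal. The unused points give entries $e_\xi\cdot z-1$, and the pairs give blocks
\[
M_j(z)=\begin{pmatrix}e_{\xi_j}\cdot z-1&1+d_j\\1+d_j&e_{\xi'_j}\cdot z-1\end{pmatrix},
\]
where $M_j(0)$ has the nonzero eigenvalues $d_j$ and $-2-d_j$. We can therefore take a second Schur complement, onto $\xi_0$. It is a real function $f(\eta,z,c)$, smooth for $(\eta,z)$ near zero, and
\begin{equation}\label{schur}
f(0,z,c)=e_{\xi_0}\cdot z-1-\sum_jc_jf_j(z),\qquad f_j=\tfrac12(1,1)M_j^{-1}(1,1)^T .
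\end{equation}
If both directions in $M_j$ are replaced by the same unit vector $e$, then $f_j$ becomes $(d_j+e\cdot z)^{-1}$.

Let $\mathcal J$ be the space of real Taylor polynomials of degree less than $n$ at $z=0$. The Taylor polynomials of $(d+e\cdot z)^{-1}$, with $0<d<1$ and $|e|=1$, span $\mathcal J$. Indeed, varying $d$ isolates each power $(e\cdot z)^l$, and these powers span the homogeneous polynomials of degree $l$. Choose a basis of $\mathcal J$ of this form. Adjoin the negatives of its elements, which correspond to the parameters $(-d,-e)$. This gives $I=2\dim\mathcal J$ pairs $(d_j,e_j)$ whose Taylor polynomials have $0$ in the interior of their convex hull.

That property survives small perturbations. By Step 1, we can fix $N$ and choose $\xi_j,\xi_j'$ with directions so close to $e_j$ that it holds for the $f_j$. Every element of $\mathcal J$ is then a combination of their Taylor polynomials with strictly positive coefficients. By \eqref{schur}, the map sending $c$ to the Taylor polynomial of $f(0,\cdot,c)$ is affine, has surjective linear part, and vanishes at some $c^*\in(0,\infty)^I$. The implicit function theorem gives $c(\eta)\to c^*$ such that
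\[
f(\eta,z,c(\eta))=O(|z|^n)
\]
for each small $\eta>0$.

Fix such an $\eta$. The scalar Schur complement vanishes at $z=0$, so $E_0$ is a simple eigenvalue of $\cH(k_0)$. The Schur reduction also gives a vector with $\xi_0$-component $1$ whose image under $\cH(k_0+p)-E_0$ has norm $\eta|f|=O(|p|^n)$. By self-adjointness, $E(k_0+p)=E_0+O(|p|^n)$. Finally, $V_B$ stays bounded as $\eta\to0$ and $\hat V_B(k_1)=1$, so Proposition \ref{shallow} provides a Dirac point.
\end{proof}

\section{Nonlinear Effective Dynamics}\label{sec:main}

From now on $V$ is a honeycomb potential with a Dirac point. We put $\|\psi\|_{H^s_\e}=\|\la\e D\ra^s\psi\|_{L^2}$. For $r>1$ the space $H^r(\R^2)$ is an algebra, so data $\alpha_0\in H^r$ give a unique maximal solution $\alpha\in C([0,T_*);H^r)\cap C^1([0,T_*);H^{r-1})$ of \eqref{dirac}. The tame estimate
\begin{equation}\label{tame}
\|fg\|_{H^r}\le C(\|f\|_{L^\infty}\|g\|_{H^r}+\|g\|_{L^\infty}\|f\|_{H^r})
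\end{equation}
shows that $T_*$ does not depend on $r$. Likewise \eqref{fnls} is locally well posed in $H^s$, $s>1$, and a solution continues as long as its $H^s$ norm stays bounded.

\begin{theorem}\label{main}
Let $\sigma>0$, $1<s\le r$, $\alpha_0\in H^r(\R^2;\mathbb C^2)$ and $0<T<T_*$. Put $\rho=\min(r,2)$ and $M_\e=\nu(T/\e)^{-1/2}$, so that $M_\e\to\infty$ as $\e\to0$. There are $C,\e_0>0$ such that, whenever $\e<\e_0$ and
\begin{equation}\label{ball}
\|\psi_0-\psi_D(0)\|_{H^s_\e}\le M_\e\,\e ,
\end{equation}
equation \eqref{fnls} has a unique solution $\psi\in C([0,T];H^s_\e)$ with $\psi(0)=\psi_0$. Moreover:
\begin{enumerate}
\item[(a)] $\sup_{[0,T]}\|\psi-\psi_D\|_{H^s_\e}\le C\big(\e^{\rho/2}+\|\psi_0-\psi_D(0)\|_{H^s_\e}\big)$;
\item[(b)] $\int_0^T\|\psi-\psi_D\|_{L^\infty}^2\,dt\to0$ as $\e\to0$, uniformly over the data \eqref{ball};
\item[(c)] any two such solutions satisfy $\sup_{[0,T]}\|\psi-\psi'\|_{H^s_\e}\le C\|\psi_0-\psi_0'\|_{H^s_\e}$.
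\end{enumerate}
The constants depend on $\alpha$ only through $\sup_{[0,T]}\|\alpha\|_{H^r}$.
\end{theorem}

Let $\mathcal P$ be the class of finite sums of functions $f(t,x)\Psi(y)$, with $f\in C^\infty([0,T];H^\infty)$ and $\Psi\in C_K^\infty$.

\begin{corollary}\label{orders}
Suppose also that $\alpha_0\in H^\infty$, and let $n\ge1$. There are $U_1,\dots,U_n\in\mathcal P$, for which the initial values of $PU_j$ may be prescribed freely, such that $\psi_n=e^{-iE_Dt/\e}\sum_{j=0}^n\e^jU_j(t,x,x/\e)$ satisfies
\[
\sup_{[0,T]}\|\psi-\psi_n\|_{H^s_\e}\le C\big(\e^{n+1}+\|\psi_0-\psi_n(0)\|_{H^s_\e}\big)
\]
for small $\e$ and all data \eqref{ball}.
\end{corollary}

\begin{remark}
Theorem \ref{main}(a) with $r\ge2$ contains \cite[Theorem 4.3]{XZ}, with the short time $\tilde T$ replaced by any $T<T_*$. The case $n=1$ of the corollary extends \cite[Theorem 4.7]{XZ} to all $\sigma>0$.
\end{remark}

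\subsection{Adapted norms and the product rule}
Put $u(t,y)=e^{iE_Dt/\e}\psi(t,\e y)$ and $L=\cH-E_D$. Then $\|\psi\|_{H^s_\e}=\e\|u\|_{H^s}$, and \eqref{fnls} becomes
\begin{equation}\label{micro}
\Res(u):=-i\partial_tu+\e^{-1}Lu+G(u)=0 ,
\end{equation}
where $G$ is evaluated at $x=\e y$. For a two-scale function we write $U^\e(y)=U(\e y,y)$. The packet \eqref{packet} corresponds to $u_D=U_0^\e$.

Fix $\theta\in(1,\rho)$, and let $\gamma$ stand for either $0$ or $\theta$. With $\T=\R^2/\Lambda^*$, define
\begin{gather*}
[u](k)=\Big(\sum_{m\in\Lambda^*}\la k+m\ra^{2s}|\hat u(k+m)|^2\Big)^{1/2},\qquad d(p)=\la\operatorname{dist}(p,\Lambda^*)/\e\ra,\\
\|u\|_\gamma=\e\,\big\|d(\cdot-K)^\gamma[u]\big\|_{L^2(\T)},\qquad\|u\|_\cW=\big\|[u]\big\|_{L^1(\T)} .
\end{gather*}
Thus $\|u\|_0=\e\|u\|_{H^s}$, and for fixed $\e$ the norm $\|\cdot\|_\theta$ is equivalent to that of $H^s$. All constants below are independent of $\e$.

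\begin{lemma}\label{norms}
The following estimates hold.
\begin{enumerate}
\item[(i)] $[e^{-i\tau\cH}u]\le C[u]$, $[Wu]\le C[u]$ and $[uv]\le C[u]*[v]$ almost everywhere on $\T$.
\item[(ii)] $\|u\|_{L^\infty}\le C\|u\|_\cW\le C\|u\|_\theta$, $\|uv\|_\cW\le C\|u\|_\cW\|v\|_\cW$ and $\|uv\|_{H^s}\le C\|u\|_\cW\|v\|_{H^s}$.
\item[(iii)] $\|\kappa(\e\,\cdot)u\|_\gamma\le C\|u\|_\gamma$ and $\|G(u)-G(v)\|_\gamma\le C(1+\|u\|_\theta^2+\|v\|_\theta^2)\|u-v\|_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $e^{-i\tau\cH}$ and $W$ are bounded on $H^s$ and commute with $1_A(D)$ for every $\Lambda^*$-periodic measurable set $A$. This gives the first two bounds in (i). Since $s>1$, the space $\ell^2$ with weight $\la\cdot\ra^s$ on a coset of $\Lambda^*$ embeds in $\ell^1$, uniformly in the coset. The third bound follows from this embedding, the inequality $\la\xi+\xi'\ra^s\le C(\la\xi\ra^s+\la\xi'\ra^s)$ and Minkowski's inequality. Part (ii) follows from the same embedding, Young's inequality and $\|d^{-\theta}\|_{L^2(\T)}\le C\e$.

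For (iii), let $Q_n$ be the Fourier projection onto the square $\e(n+[0,1)^2)$, $n\in\Z^2$. In $Q_n\kappa(\e\,\cdot)Q_{n'}$ we may replace $\kappa$ by a smooth frequency localization of it to a fixed ball centered at $n-n'$. All derivatives of $\kappa$ are bounded, so this operator has $L^2$ norm $O(\la n-n'\ra^{-N})$ for every $N$. The weight $d(\xi-K)^\gamma\la\xi\ra^s$ changes by a factor at most $C\la n-n'\ra^{\gamma+s}$ between the two squares. Schur's test gives the first bound.

Next we claim that, for nonnegative $f,g$ on $\T$,
\begin{equation}\label{conv}
\|d^\gamma(f*g)\|_{L^2}\le C\e\|d^\theta f\|_{L^2}\|d^\gamma g\|_{L^2}.
\end{equation}
We have $d(p+p')^\gamma\le Cd(p')^\gamma$ if $d(p)\le d(p')$, and $d(p+p')^\gamma\le Cd(p)^\theta d(p')^{\gamma-\theta}$ otherwise. Hence
\[
d^\gamma(f*g)\le Cf*(d^\gamma g)+C(d^\theta f)*(d^{\gamma-\theta}g),
\]
and \eqref{conv} follows from Young's inequality and $\|d^{-\theta}\|_{L^2}\le C\e$. Now $[\bar u](k)=[u](-k)$ and $K-K+K=K$. So (i) and two applications of \eqref{conv} bound $\|u_1\bar u_2u_3\|_\gamma$ by the $\gamma$-norm of any one factor times the $\theta$-norms of the other two. This completes (iii).
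\end{proof}

Define operators on two-scale functions by $L_0=\cH(K)-E_D$, acting in $y$, and
\[
L_j=\sum_{|\beta|=j}\frac1{\beta!}D_x^\beta\,(\partial^\beta|\cdot|^\sigma)(D_y),\qquad j\ge1 .
\]
In particular $L_1=D_x\cdot\bv$. The next statement extends the product rule \cite[Proposition 4.5]{XZ} to all $\sigma$ and all orders.

\begin{proposition}\label{product}
Let $\Psi\in C_K^\infty$, $n\ge1$ and $h_\gamma(\xi)=\min(\la\xi\ra,\e^{-1})^\gamma\la\e\xi\ra^s$. Then
\begin{gather}
\|(f\Psi)^\e\|_\gamma\le C\|h_\gamma\hat f\|_{L^2},\label{p1}\\
\Big\|L(f\Psi)^\e-\sum_{j<n}\e^j\big(L_j(f\Psi)\big)^\e\Big\|_\gamma\le C\e^n\big\||\xi|^n\la\e\xi\ra^\sigma h_\gamma\hat f\big\|_{L^2}.\label{p2}
\end{gather}
\end{proposition}

\begin{proof}
The Fourier transform of $f(\e y)e^{i(K+m)\cdot y}$ at $K+m+\e\xi$ is $\e^{-2}\hat f(\xi)$, and the weight there is at most $C\la m\ra^sh_\gamma(\xi)$. Summing against the rapidly decreasing Fourier coefficients of $\Psi$ gives \eqref{p1}.

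Since $|K+m|\ge|K|>0$, the Taylor polynomial of degree $n-1$ of $p\mapsto|K+m+p|^\sigma$ at $0$ has remainder at most $C\la m\ra^\sigma|p|^n\la p\ra^\sigma$. This is Taylor's theorem for $|p|\le|K|/2$, and for larger $p$ each term obeys the bound separately. Take $p=\e\xi$ and sum as before. The potential commutes with $f(\e y)$ and leaves no remainder.
\end{proof}

\begin{lemma}\label{gronwall}
Let $v\in C([0,T];H^s)$ satisfy $\|v\|_\theta\le B$, and put
\[
e_\gamma=\|u(0)-v(0)\|_\gamma+\int_0^T\|\Res(v)\|_\gamma\,dt .
\]
If $e_\theta$ is small enough in terms of $B$ and $T$, then the solution $u$ of \eqref{micro} exists on $[0,T]$, and $\sup_{[0,T]}\|u-v\|_\gamma\le Ce_\gamma$ for $\gamma\in\{0,\theta\}$.
\end{lemma}

\begin{proof}
As long as $\|u-v\|_\theta\le1$, Duhamel's formula and Lemma \ref{norms} give $\|u-v\|_\gamma\le Ce_\gamma+C\int_0^t\|u-v\|_\gamma$. Gronwall's inequality and a continuity argument finish the proof.
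\end{proof}

\subsection{Construction of the approximation and proof of Theorem \ref{main}}
By Lemma \ref{sym},
\[
F=(1-P)\big(L_1U_0+G(U_0)\big)=\sum_lf_l(t,x)\Psi_l(y).
\]
The sum is finite, $\Psi_l\in C_K^\infty$ and $P\Psi_l=0$. Each $f_l$ is one of $D_i\alpha_j$, $\kappa\alpha_j$, or a cubic monomial in $\alpha,\bar\alpha$. Let $J$ be the Fourier projection in $x$ onto $|\xi|\le\e^{-1/2}$, and set
\[
U_1^\perp=-\sum_lf_l\,L_0^{-1}\Psi_l,\qquad u_a=(JU_0+\e JU_1^\perp)^\e ,
\]
where $L_0^{-1}$ is the inverse on the range of $1-P$. The following estimate is proved in Section \ref{sec:res}.

\begin{proposition}\label{residual}
On $[0,T]$ we have $\|u_D\|_\theta\le C$ and
\[
\|u_a-u_D\|_\gamma+\|\Res(u_a)\|_\gamma\le C\e^{(\rho-\gamma)/2},\qquad\gamma\in\{0,\theta\}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u^\sharp$ be the solution of \eqref{micro} with $u^\sharp(0)=u_D(0)$. Since $\theta<\rho$, Lemma \ref{gronwall} applies with $v=u_a$ for small $\e$. Together with Lemma \ref{norms}(ii) it gives, on $[0,T]$,
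\begin{equation}\label{sharp}
\|u^\sharp-u_D\|_0\le C\e^{\rho/2},\qquad\|u^\sharp-u_D\|_{L^\infty}\le C\e^{(\rho-\theta)/2},\qquad\|u^\sharp\|_\cW\le C .
\end{equation}

Now let $u=u^\sharp+w$ and $u'=u^\sharp+w'$ be two solutions with data as in \eqref{ball}, so that $\|w(0)\|_{H^s},\|w'(0)\|_{H^s}\le M_\e$. Put $z=w-w'$ and
\[
m(t)=1+\|w\|_{L^\infty}+\|w'\|_{L^\infty},\qquad Z(t)=\|z(0)\|_{H^s}+\int_0^t\|G(u)-G(u')\|_{H^s}\,dt' .
\]
Write $\nu_\e=\nu(T/\e)=M_\e^{-2}$. By the definition of $\nu$,
\[
\|e^{-itL/\e}f\|_{L^2(0,T;L^\infty)}\le\sqrt T\,\nu_\e\|f\|_{H^s}.
\]
Duhamel's formula and Minkowski's inequality therefore give
\begin{equation}\label{Z}
\|z(t)\|_{H^s}\le CZ(t),\qquad\|z\|_{L^2(0,t;L^\infty)}\le\sqrt T\,\nu_\e Z(t).
\end{equation}
Multiplication by $u^\sharp$, $\overline{u^\sharp}$ or $\kappa(\e\,\cdot)W$ is uniformly bounded on $H^s$, by Lemma \ref{norms} and \eqref{sharp}. We apply \eqref{tame} to the remaining factors and obtain
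\begin{equation}\label{Zp}
Z'\le Cm^2\|z\|_{H^s}+Cm\,(\|w\|_{H^s}+\|w'\|_{H^s})\|z\|_{L^\infty}.
\end{equation}

First take $w'=0$. Then $z=w$, and \eqref{Zp} gives $Z'\le Cm^2Z$. As long as $\|w\|_{L^2(0,t;L^\infty)}\le1$, Gronwall's inequality yields $Z(t)\le C\|w(0)\|_{H^s}$. By \eqref{Z},
\begin{equation}\label{boot}
\|w(t)\|_{H^s}\le C\|w(0)\|_{H^s}\le CM_\e,\qquad\|w\|_{L^2(0,t;L^\infty)}\le C\nu_\e M_\e=C\nu_\e^{1/2}.
\end{equation}
By Theorem \ref{decay}, the last quantity is less than $1/2$ for small $\e$. Hence, by continuity, the solution exists and satisfies \eqref{boot} on all of $[0,T]$. Combined with \eqref{sharp}, this proves (a) and (b).

For general $w'$, the bounds \eqref{boot} hold for both $w$ and $w'$, so $\|m\|_{L^2(0,T)}\le C$. By Cauchy--Schwarz and \eqref{Z}, the integral over $(0,t)$ of the last term in \eqref{Zp} is at most $CM_\e\nu_\e Z(t)\le Z(t)/2$. Thus $Z(t)\le2Z(0)+C\int_0^tm^2Z$, and Gronwall's inequality gives (c).
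\end{proof}

\section{Error Estimates for the Explicit Terms}\label{sec:res}

\subsection{Proof of Proposition \ref{residual}}
Put $N=\e^{-1/2}$. In this proof $O_\gamma$ denotes a term whose $\gamma$-norm is at most $CN^{\gamma-\rho}=C\e^{(\rho-\gamma)/2}$.

Because $s,\gamma\le r$, we have $h_\gamma(\xi)\le C\la\xi\ra^r$ everywhere and $h_\gamma(\xi)\le CN^{\gamma-r}\la\xi\ra^r$ for $|\xi|\ge N$. So \eqref{p1} gives $\|u_D\|_\theta\le C$, and
\begin{equation}\label{tail}
\big(((1-J)f)\Psi\big)^\e=O_\gamma\qquad\text{for $f$ bounded in }H^r .
\end{equation}
For the low frequencies, $\e N^2=1$ and $2+\gamma-\rho\ge0$ give
\begin{equation}\label{low}
\e\|Jf\|_{H^{j+\gamma}}\le CN^{\gamma-\rho}\|f\|_{H^{\rho-2+j}},\qquad j=0,1,2 .
\end{equation}
By \eqref{dirac}, the functions $\alpha$, $f_l$ and $\partial_tf_l$ are bounded in $H^\rho$, $H^{\rho-1}$ and $H^{\rho-2}$ respectively. Hence \eqref{p1}, \eqref{tail} and \eqref{low} give $u_a-u_D=O_\gamma$. Next we use $L_0U_0=0$ and $L_0U_1^\perp=-F$. Proposition \ref{product} and \eqref{low}, with $j=2,1,0$ in turn, yield
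\begin{align*}
\e^{-1}L(JU_0)^\e&=(JL_1U_0)^\e+O_\gamma,\\
L(JU_1^\perp)^\e&=-(JF)^\e+O_\gamma,\\
\e\,\partial_t(JU_1^\perp)^\e&=O_\gamma .
\end{align*}
Inserting these in \eqref{micro} and using the definition \eqref{F} of $F$, we find
\[
\Res(u_a)=\big(G(u_a)-G(u_D)\big)+\big((1-J)G(U_0)\big)^\e+O_\gamma .
\]
The first term is $O_\gamma$ by Lemma \ref{norms}(iii). So is the second, by \eqref{tail}, since the $x$-dependent factors in $G(U_0)$ are bounded in $H^r$. \qed

\subsection{Proof of Corollary \ref{orders}}
Insert $v=\sum_{j\le n+1}\e^jU_j^\e$ in \eqref{micro} and expand by \eqref{p2}. The coefficient of $\e^{-1}$ is $L_0U_0=0$. That of $\e^0$ is $L_0U_1+F$, which vanishes if $(1-P)U_1=U_1^\perp$. For $1\le j\le n$, the coefficient of $\e^j$ is
\[
L_0U_{j+1}+\big(-i\partial_t+L_1+G'(U_0)\big)U_j+S_j ,
\]
where $S_j\in\mathcal P$ is determined by $U_0,\dots,U_{j-1}$. Suppose that $(1-P)U_j$ is known. Applying $P$ gives a linear inhomogeneous Dirac system for $PU_j$. Its zero-order terms are real-linear, with coefficients that are bounded together with all derivatives, so it is solvable in $H^\infty$ on $[0,T]$ for any $H^\infty$ data. Applying $1-P$ then determines $(1-P)U_{j+1}\in\mathcal P$. Finally put $PU_{n+1}=0$.

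By Proposition \ref{product}, $\|\Res(v)\|_\gamma\le C\e^{n+1}$. By Lemma \ref{gronwall}, the exact solution with data $v(0)$ stays within $C\e^{n+1}$ of $v$ in the norm $\|\cdot\|_0$. Its data satisfy \eqref{ball} for small $\e$, so Theorem \ref{main}(c) compares it with $\psi$. Dropping the term $\e^{n+1}U_{n+1}^\e$ finishes the proof. \qed

\section{Sharpness}\label{sec:sharp}

\subsection{The rate}

\begin{proposition}\label{rate}
\textup{(i)} Let $0\ne g\in\mathcal S(\R^2)$ and $\alpha_0=(\lambda g,0)$. For all $\lambda>0$ with at most one exception, and all $0<T<T_*$, every family of solutions on $[0,T]$ satisfies
\[
\liminf_{\e\to0}\ \e^{-1}\sup_{[0,T]}\|\psi-\psi_D\|_{H^s_\e}>0 .
\]
\textup{(ii)} Let $1<r<2$, $T>0$ and $\kappa=0$, and let $V$ be a sufficiently shallow potential as in Proposition \ref{shallow}. There is $c>0$ such that, for each small $\e$, some solution of \eqref{dirac} with $\sup_{[0,T]}\|\alpha\|_{H^r}\le1$ satisfies $\sup_{[0,T]}\|\psi-\psi_D\|_{L^2}\ge c\e^{r/2}$, where $\psi(0)=\psi_D(0)$.
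\end{proposition}

\begin{proof}
(i) We have $F|_{t=0}=\lambda F'+\lambda^3\mu|g|^2g\,(1-P)(|\Phi_1|^2\Phi_1)$, with $F'$ independent of $\lambda$. The cubic term is nonzero. Otherwise $|\Phi_1|^2\Phi_1=b_1\Phi_1$, so the continuous function $|\Phi_1|$ is constant; but $\mathcal R\Phi_1=\omega\Phi_1$ forces $\Phi_1(0)=0$. Thus $F\not\equiv0$, except for at most one $\lambda>0$.

Suppose that $z=u-u_D$ tends to zero in $C([0,T];H^s)$ along a sequence $\e\to0$. By \eqref{p2},
\[
F^\e=i\partial_tz-\e^{-1}Lz-\big(G(u)-G(u_D)\big)+O(\e)\qquad\text{in the norm }\|\cdot\|_0 .
\]
Pair this with $\chi(t)F^\e$ in $L^2(\e^2\,dy\,dt)$, where $0\le\chi\in C_c^\infty(0,T)$, and move $\partial_t$ and $L$ onto the test function. The right side is $O(\sup_t\|z\|_{L^2}+\e)$ and tends to zero. The left side tends to $|\Omega|^{-1}\int\chi\,\|F\|^2_{L^2(\R^2\times\Omega)}\,dt$. Hence $F\equiv0$, a contradiction.

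(ii) On the line $K+(p,0)$, the two analytic eigenvalue branches through $E_D$ have the form $E_D\pm v_Fp+q_\pm p^2+O(p^3)$. At $p=0$ their eigenfunctions are $\Phi_\pm=(\Phi_1\pm\Phi_2)/\sqrt2$, and second-order perturbation theory gives
\[
q_\pm=\tfrac12\la\Phi_\pm,(\partial_1^2|\cdot|^\sigma)(D)\Phi_\pm\ra-\la\bv_1\Phi_\pm,L_0^{-1}(1-P)\bv_1\Phi_\pm\ra .
\]
Let $V=\eta V_0$. By Proposition \ref{shallow}, the third eigenvalue near $|K|^\sigma$ contributes to $q_++q_-$ a term of exact order $1/|\eta|$, while all other contributions are bounded. So for small $\eta$ one of $q_\pm$ is nonzero. With that choice of sign, take
\[
\alpha_0=\e^{r/2}\ell^{-1}g(x/\ell)\,e^{ix_1/\sqrt\e}\,(1,\pm1)/\sqrt2,\qquad\hat g\in C_c^\infty,\quad\|g\|_{L^2}=\tfrac12 .
\]
Let $\ell\to\infty$ with $\e$ fixed. The algebra norms $\|\hat\alpha_0\|_{L^1}$ and $\|u_D(0)\|_\cW$ tend to zero, and the linear flows are bounded in them. By Gronwall's inequality, both nonlinear solutions exist on $[0,T]$ and differ from the linear ones by $o(1)$, in $H^r$ and $H^s$ respectively. In particular $\sup_{[0,T]}\|\alpha\|_{H^r}\le1$ for large $\ell$. The quasi-momenta concentrate at $k_\e=K+(\sqrt\e,0)$, so $\|\psi(t)-\psi_D(t)\|_{L^2}/\|\psi(0)\|_{L^2}$ tends to
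\[
\big\|\big(e^{-it(\cH(k_\e)-E_D)/\e}-e^{\mp itv_F/\sqrt\e}\big)\big(e^{i\sqrt\e y_1}\Phi_\pm\big)\big\|_{L^2(\Omega)}=|e^{-itq_\pm}-1|+O(\sqrt\e).
\]
Since $\|\psi(0)\|_{L^2}\approx\e^{r/2}$, it remains to choose $t\le T$ with $e^{-itq_\pm}\ne1$ and to take $\ell$ large.
\end{proof}

\subsection{The size of the admissible perturbation}

\begin{theorem}\label{radius}
Let $\sigma>0$.

\textup{(i)} For every $a<1$ there is a honeycomb potential with a Dirac point and with the following property. Let $\kappa=0$, let $s,\alpha_0,T$ be as in Theorem \ref{main}, and let $\Gamma>0$. For all small $\e$ there are distinct data $\psi_0,\psi_0'$ within $\e^a$ of $\psi_D(0)$ in $H^s_\e$, and a time $t_1\le T$, such that both solutions exist on $[0,t_1]$ and
\[
\int_0^{t_1}\|\psi-\psi_D\|_{L^\infty}^2\,dt\ge\Gamma,\qquad\|\psi(t_1)-\psi'(t_1)\|_{H^s_\e}\ge\Gamma\|\psi_0-\psi_0'\|_{H^s_\e}.
\]

\textup{(ii)} In the setting of Theorem \ref{main}, let $0<a<1/2$ and $\Gamma>0$. For all small $\e$ there are data with $\|\psi_0-\psi_D(0)\|_{H^s_\e}=\e^a$ and $\|\psi(t_1)-\psi_D(t_1)\|_{H^s_\e}\ge\Gamma\e^a$ for some $t_1\le T$. There are also data whose initial error tends to zero in $H^s_\e$, while the error at some times $t_1\to0$ tends to infinity.
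\end{theorem}

\begin{proof}
Both parts use one comparison argument. For $0<\delta\le1$ put $\|w\|_*=\|w\|_\cW+\delta\|w\|_{H^s}$. By Lemma \ref{norms}, this is an algebra norm in which $e^{-i\tau\cH}$ is uniformly bounded. For $\delta=1$ it is equivalent to the $H^s$ norm. Assume that $\kappa=0$ or $\delta=1$. By \eqref{sharp}, the difference $w=u-u^\sharp$ solves
\[
i\partial_tw=\e^{-1}Lw+\mu|w|^2w+\mathcal E(w),\qquad\|\mathcal E(w)\|_*\le C(\|w\|_*+\|w\|_*^2).
\]
Let $S,A\ge1$ and $t_1=S/A^2\le T$. We write $C_S$ for constants that depend on $S$ but not on $A$ or $\e$. Suppose that $\|w_a\|_*\le C_SA$ on $[0,t_1]$, and put
\[
e_*=\|w(0)-w_a(0)\|_*+\int_0^{t_1}\big\|-i\partial_tw_a+\e^{-1}Lw_a+\mu|w_a|^2w_a\big\|_*\,dt .
\]
As long as $\|w-w_a\|_*\le A$, Duhamel's formula gives
\[
\|w-w_a\|_*\le Ce_*+C_SA^2\int_0^t(1+\|w-w_a\|_*)\,dt' .
\]
By Gronwall's inequality and continuity, $w$ exists on $[0,t_1]$ and satisfies
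\begin{equation}\label{compare}
\|w-w_a\|_*\le C_S(1+e_*),
\end{equation}
provided the right side is less than $A$. Fix a real $g\in C_c^\infty$ with $g(0)\ne0$ and $\|g\|_{H^s}=1$.

(i) Choose $n\ge3$ with $1-2/n>a$. Take $V,k_0,E_0$ from Theorem \ref{flat}, and set $\delta=\e^{2/n}$. Lemma \ref{norms} and Proposition \ref{product} use only that $K\notin\Lambda^*$. They therefore hold with $(K,E_D,\e)$ replaced by $(k_0,E_0,\delta)$, and the corresponding $\theta$-norm dominates $\|\cdot\|_*$.

Let $e^{ip\cdot y}\sum_\beta p^\beta\Psi_\beta$ be the analytic family of eigenfunctions for $E(k_0+p)$, with $\Psi_0$ normalized. The $\Psi_\beta$ lie in $C^\infty_{k_0}$ by elliptic regularity. For $f\in C_c^\infty$ put
\[
\mathcal Bf=\sum_{|\beta|<n}\delta^{|\beta|}\big((D^\beta f)\Psi_\beta\big)^\delta .
\]
In the expansion \eqref{p2} of $(\cH-E_0)\mathcal Bf$, all terms of order less than $n$ in $\delta$ cancel, because $E(k_0+p)-E_0=O(|p|^n)$. Hence $\|(\cH-E_0)\mathcal Bf\|_*=O(\delta^n)=O(\e^2)$.

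Let $c_0=\int_\Omega|\Psi_0|^4$. Since $E_0$ is simple, there is $\Xi\in C_{k_0}^\infty$ with $(\cH(k_0)-E_0)\Xi=|\Psi_0|^2\Psi_0-c_0\Psi_0$. For $h\in\{0,1/S\}$ set
\begin{gather*}
f_h(t)=A(1+h)g\,\exp\big(-i\mu c_0A^2(1+h)^2g^2t\big),\\
w_{a,h}=e^{-it(E_0-E_D)/\e}\Big(\mathcal Bf_h-\e\mu\big(|f_h|^2f_h\,\Xi\big)^\delta\Big),
\end{gather*}
and let $w_h$ be the solution with $w_h(0)=(f_h(0)\Psi_0)^\delta$. We have $i\partial_tf_h=\mu c_0|f_h|^2f_h$, so the terms of order one in the residual of $w_{a,h}$ cancel. Thus, for fixed $S$ and $A$, Proposition \ref{product} gives $e_*=O(\delta+\e)$, and $\|w_{a,h}\|_*\le C_SA$ for small $\e$. If $A$ is large in terms of $S$, and $\e$ is small, then \eqref{compare} gives
\[
\big\|w_h-e^{-it(E_0-E_D)/\e}(f_h\Psi_0)^\delta\big\|_*\le C_S\qquad\text{on }[0,t_1].
\]
As $S\to\infty$, the quantity $A^{-1}\|f_{1/S}(t_1)-f_0(t_1)\|_{L^2}$ tends to $\|(e^{-2i\mu c_0g^2}-1)g\|_{L^2}>0$. Also $\delta\|(f\Psi_0)^\delta\|_{L^2}\to|\Omega|^{-1/2}\|f\|_{L^2}$ as $\delta\to0$. Hence there are $c,C>0$, independent of $A$ and of large $S$, such that for small $\e$
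\begin{gather*}
\|w_0(t)\|_{L^\infty}\ge cA-C_S\quad(0\le t\le t_1),\\
\delta\|(w_{1/S}-w_0)(t_1)\|_{H^s}\ge cA-C_S,\qquad\delta\|(w_{1/S}-w_0)(0)\|_{H^s}\le CA/S .
\end{gather*}
Choose $S$ large, then $A$ large, then $\e$ small. The integral $\int_0^{t_1}\|w_0\|_{L^\infty}^2\,dt$ and the ratio of the final to the initial difference are both at least a fixed multiple of $S$. By \eqref{sharp}, the two inequalities follow. Finally, the initial errors satisfy $\e\|w_h(0)\|_{H^s}\le CA\e^{1-2/n}\le\e^a$.

(ii) Take $\delta=1$ and $A=\lambda/\e$, where $\lambda\le1$ and $\lambda/\sqrt\e\to\infty$. Let $w(0)=Ag$ and $w_a=Ag\exp(-i\mu A^2g^2t)$. The initial error in $H^s_\e$ equals $\lambda$. The residual of $w_a$ is $\e^{-1}Lw_a$, so $e_*\le C_S/(\e A)=o(A)$. By \eqref{compare},
\[
\|w(t_1)\|_{H^s}\ge\|\nabla w_a(t_1)\|_{L^2}-o(A)\ge A\big(S\|g\nabla(g^2)\|_{L^2}-\|\nabla g\|_{L^2}-o(1)\big).
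\]
In view of \eqref{sharp} and $\rho>1$, the error at time $t_1$ is at least $cS\lambda$ for large $S$ and small $\e$. The choice $\lambda=\e^a$ proves the first assertion. For the second, take $\lambda=S^{-1/2}$ and let $S\to\infty$ slowly enough as $\e\to0$.
\end{proof}

\appendix
\section{Dirac points for every positive order}

We check that the argument of \cite{FW1} and \cite[Appendix A]{XZ} holds for all $\sigma>0$, with the uniformity needed in Theorem \ref{flat}.

\begin{proposition}\label{shallow}
Let $V_0$ range over a set of honeycomb potentials on which $\|V_0\|_{L^\infty}$ and $1/|\hat V_0(k_1)|$ are bounded. For all small $\eta\ne0$, uniformly in $V_0$, the potential $\eta V_0$ has a Dirac point with $E_D=|K|^\sigma+O(\eta)$. The only other eigenvalue of $\cH(K)$ near $|K|^\sigma$ is simple and equals $E_D+3\eta\hat V_0(k_1)+O(\eta^2)$. If $\Phi_3$ is its normalized eigenfunction, then $v_F$ and $|\la\Phi_3,\bv_1\Phi_j\ra|$, $j=1,2$, tend to $\frac\sigma2|K|^{\sigma-1}$ as $\eta\to0$.
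\end{proposition}

\begin{proof}
At $\eta=0$, the eigenvalue $|K|^\sigma$ is isolated and triple, with eigenfunctions
\[
\Phi_j^0=(3|\Omega|)^{-1/2}\sum_{l=0}^2\omega^{-jl}e^{iR^lK\cdot y},\qquad\mathcal R\Phi^0_j=\omega^j\Phi^0_j,\qquad j=1,2,3 .
\]
It is therefore simple on each eigenspace of $\mathcal R$. The differences of the vectors $R^lK$ are shortest vectors of $\Lambda^*$, on all of which $\hat V_0$ equals $\hat V_0(k_1)$. Up to $O(\eta^2)$, the perturbed eigenvalues are thus
\[
|K|^\sigma+\eta\big(\hat V_0(0)-\hat V_0(k_1)\big)\quad(j=1,2),\qquad|K|^\sigma+\eta\big(\hat V_0(0)+2\hat V_0(k_1)\big)\quad(j=3).
\]
The first two coincide exactly, by the symmetry $\Phi(y)\mapsto\overline{\Phi(-y)}$. With suitable phases, the eigenfunctions converge to the $\Phi^0_j$ in $H^\sigma$, so the matrix elements of $\bv$ converge as well. For $j\neq l$, the vector $\la\Phi_j^0,\bv\Phi_l^0\ra$ is $\sigma|K|^{\sigma-2}$ times the projection of $K$ onto one of the eigenvectors $(1,\pm i)$ of $R$. Each of its components therefore has modulus $\frac\sigma2|K|^{\sigma-1}$.
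\end{proof}

\end{document}
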